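\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Backward Harnack Inequality in Sub-Riemannian Spaces:\\ a Characterization of Inner Uniform Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider divergence form parabolic operators built on H\"ormander vector fields, with measurable time-dependent coefficients and a non-negative potential of Hardy size. We prove that the backward Harnack inequality holds for all such operators on a bounded domain if and only if the domain is inner uniform. Nothing is assumed about the complement, and on every other domain an arbitrarily small perturbation of the heat operator violates the inequality. For domains between two Lipschitz graphs the characterization holds without the potential. For time-independent symmetric coefficients, in contrast, the inequality holds on every bounded simply connected planar domain.

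\medskip
\noindent\textbf{Keywords} Backward Harnack inequality $\cdot$ Inner uniform domains $\cdot$ H\"ormander vector fields

\noindent\textbf{Mathematics Subject Classification} 35K10 $\cdot$ 35H20 $\cdot$ 31B25
\end{abstract}

\section{Introduction}

The parabolic Harnack inequality bounds a non-negative solution by its later values. In 1986 Fabes, Garofalo and Salsa \cite{FGS} showed that in a Lipschitz cylinder a solution vanishing on the lateral boundary is also bounded by its earlier values, uniformly at all scales. Their coefficients did not depend on time. That restriction was removed by Fabes and Safonov \cite{FS}; see also \cite{FSY}. Building on the stationary theory of Capogna and Garofalo \cite{CG}, Munive \cite{Mu} proved this backward Harnack inequality for the heat operator of a H\"ormander system in NTA cylinders. It was then obtained for sub-elliptic operators in non-divergence form \cite{FGGMN,FG}, and for the heat equation outside a thin Lipschitz set \cite{PS}.

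More is known for time-independent coefficients. There the inequality follows from the heat kernel estimates in inner uniform domains \cite{GS,LS1}. It also follows from intrinsic ultracontractivity \cite{DS}, which holds for the Laplacian in all John domains and in many cusps \cite{Ai2}. For harmonic functions, Aikawa \cite{Ai1} characterized uniform and inner uniform domains by boundary Harnack principles, under a capacity density condition. We know of no such converse for the backward Harnack inequality.

Our aim is to find the exact class of domains on which the inequality holds when the coefficients may depend on time. Let $X=\{X_1,\dots,X_m\}$ be smooth vector fields on $\mathbb R^n$ satisfying H\"ormander's condition. Let $\Omega$ be a bounded domain, and let $\delta(x)$ be the Carnot--Carath\'eodory distance from $x$ to $\partial\Omega$. In $\Omega\times(0,\infty)$ we consider
\begin{equation}\label{op}
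L_{A,V}=-\sum_{i,j=1}^m X_i^*\big(a_{ij}(x,t)X_j\big)-V(x,t)-\frac{\partial}{\partial t}.
\end{equation}
Here $A=(a_{ij})$ and $V$ are real and measurable, $A$ need not be symmetric, and
\begin{equation}\label{ell}
\langle A\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad |A\xi|\le\lambda^{-1}|\xi|,\qquad 0\le V\le\kappa\,\delta^{-2}.
\end{equation}
The operator of \cite{Mu} is $L_{I,0}$. For a solution $u\ge0$ vanishing on $S=\partial\Omega\times(0,\infty)$, the backward Harnack inequality reads
\begin{equation}\label{BH}
u(x,t)\le N\,u(x,s)\qquad\text{for }x\in\Omega,\quad t_0\le s\le t\le s+\delta(x)^2 .
\end{equation}
Our main result is the following equivalence. \emph{Fix any $\lambda\in(0,1)$, $\kappa>0$ and $t_0>0$. Then \eqref{BH} holds for all operators \eqref{op}--\eqref{ell} if and only if $\Omega$ is inner uniform.} Apart from boundedness there is no a priori hypothesis on $\Omega$.

Section \ref{s2} collects definitions and known interior estimates. Section \ref{s3} contains a Carleson estimate that uses no exterior condition. Section \ref{s4} proves the sufficiency (Theorem \ref{suff}), which contains the theorem of \cite{Mu}. Its proof uses the Fabes--Safonov idea of comparing a solution with a power of the scale.

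The necessity (Theorem \ref{nec}) is the main novelty, and is proved in Section \ref{s5}. Iterating \eqref{BH} allows a solution to grow exponentially in $(t-s)/\delta(x)^2$. We show that a positive growth rate could be increased by running the diffusion slowly near $x$ and then speeding it up. So the best rate is at most zero. This excludes long thin passages, and a second perturbation excludes narrow necks. The phenomenon is akin to the failure of Lipschitz estimates for Hamilton--Jacobi equations with rough time-dependent Hamiltonians \cite{CC}, which suggested the argument.

Section \ref{s6} treats $V=0$. For domains between two Lipschitz graphs, inner uniformity is still necessary (Theorem \ref{lens}). Thus \eqref{BH} fails for uniformly parabolic equations without lower order terms in a planar cusp and in some John domains. The time dependence is responsible: for symmetric $A(x)$, an inequality stronger than \eqref{BH} holds in every bounded simply connected planar domain (Theorem \ref{plane}). We do not know whether the necessity holds with $V=0$ for all domains satisfying an exterior corkscrew condition.

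\section{Preliminaries}\label{s2}

Let $d$ be the Carnot--Carath\'eodory distance and $B_d(x,r)$ its balls. Lengths of curves refer to $d$. The inner distance $d_\Omega(x,y)$ is the infimum of the lengths of curves in $\Omega$ from $x$ to $y$. We write $B_\Omega(x,r)$ for its balls and $D$ for the $d_\Omega$-diameter of $\Omega$.

The operator, $\delta$ and $d_\Omega$ depend only on the fields near $\overline\Omega$. Modifying and adding fields away from $\overline\Omega$, we may assume that the system is Euclidean outside a compact set. Then $(\mathbb R^n,d)$ is a proper geodesic space, Lebesgue measure is doubling \cite{NSW}, and the Poincar\'e inequality holds \cite{Je}. Dependence on the corresponding constants is called dependence on $X$. A locally $1$-Lipschitz function $f$ satisfies $|Xf|\le1$ a.e.\ \cite{GN}.

\begin{definition}
$\Omega$ is \emph{inner uniform} with constant $M\ge1$ if any $x,y\in\Omega$ are joined by a curve $\Gamma:[0,\ell]\to\Omega$, parametrized by arc length, such that
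\begin{equation}\label{IU}
\ell\le M\,d_\Omega(x,y),\qquad \delta(\Gamma(s))\ge M^{-1}\min\{s,\ell-s\}.
\end{equation}
\end{definition}

Bounded NTA domains are inner uniform, and so is a disc with a radius removed. In a bounded inner uniform domain $D<\infty$, by \eqref{IU} at the midpoint. Moreover, for $x\in\Omega$ and $0<R\le D$ there is a point $x_R$ with
\[
d_\Omega(x,x_R)\le R,\qquad \delta(x_R)\ge R/(6M).
\]
Indeed, join $x$ to a point at inner distance at least $D/3$ and take $x_R=\Gamma(R/6)$.

Solutions and subsolutions are understood in the local weak sense. The following interior estimates are consequences of doubling and the Poincar\'e inequality; see \cite{St,CCR,LS2}.

\begin{theorem}\label{known}
Let $A$ be as in \eqref{ell}, and let $0\le V\le\kappa\rho^{-2}$ on the cylinders below. Solutions of $L_{A,V}u=0$ are continuous, and:

(i) Let $0<\tau<1$ and $\tau\rho^2\le t-s\le\rho^2/\tau$. If $u\ge0$ is a solution in $B_d(x,2\rho)\times(s-\tau\rho^2,t]$, then
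\[
\sup_{B_d(x,\rho)}u(\cdot,s)\le C(X,\lambda,\kappa,\tau)\inf_{B_d(x,\rho)}u(\cdot,t).
\]

(ii) If $u\ge0$ is a subsolution in $B_d(x,\rho)\times(t-\rho^2,t]$, then a.e.\ in $B_d(x,\rho/2)\times(t-\rho^2/4,t]$,
\[
u^2\le\frac{C(X,\lambda)}{\rho^2|B_d(x,\rho)|}\int_{t-\rho^2}^t\int_{B_d(x,\rho)}u^2 .
\]
The same holds if Lebesgue measure is multiplied by a time-independent density comparable to a constant on the ball.
\end{theorem}

Let $S^1_0(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in the norm $\|f\|_2+\|Xf\|_2$.

\begin{definition}
A solution $u$ in $\Omega\times(0,\infty)$ \emph{vanishes on $S$} if
$u\in L^2_{loc}((0,\infty);S^1_0(\Omega))\cap L^\infty_{loc}((0,\infty);L^2(\Omega))$.
\end{definition}

This includes non-negative solutions that vanish continuously on $S$, by the energy estimate for $(u-\epsilon)_+$. Let $u\ge0$ vanish on $S$. Since $V\ge0$, it is a subsolution of $L_{A,0}$, and non-negative test functions in $S^1_0(\Omega)$ are allowed. This has three standard consequences.

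\begin{itemize}
\item[(E1)] If $B$ is a ball and $O$ is a component of $B\cap\Omega$, then $u1_O$ is a subsolution of $L_{A,0}$ in $B\times(0,\infty)$, where $A=I$ outside $\Omega$. (Test with $\varphi1_O\min\{u/\epsilon,1\}$.)
\item[(E2)] The function $t\mapsto\sup_\Omega u(\cdot,t)$ is finite and non-increasing. (Use (E1) and Theorem \ref{known}(ii), and test with $(u-c)_+$.)
\item[(E3)] If $\psi\ge0$ is bounded and $|X\psi|\le\psi/R$ in $\Omega$, then testing with $u\psi^2$ gives
\[
\int_\Omega u(\cdot,t)^2\psi^2\le e^{2\lambda^{-3}(t-s)/R^2}\int_\Omega u(\cdot,s)^2\psi^2,\qquad 0<s<t .
\]
\end{itemize}

\section{Estimates for Solutions in Inner Uniform Domains}\label{s3}

In this section and the next, $\Omega$ is inner uniform and $u\ge0$ is a solution of $L_{A,V}u=0$ vanishing on $S$. Constants depend on $X,\lambda,\kappa,M$, and on $K$ when written $C_K$.

\begin{lemma}\label{chain}
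There is $\gamma>0$ with the following property. Let $K\ge1$ and $0<\epsilon\le R\le D$. If $\delta(x),\delta(y)\ge\epsilon$, $d_\Omega(x,y)\le KR$, $s\ge R^2$ and $R^2\le t-s\le4R^2$, then
\[
u(y,s)\le C_K(R/\epsilon)^\gamma u(x,t).
\]
\end{lemma}

\begin{proof}
On the curve \eqref{IU} from $y$ to $x$ we have $\delta\ge\epsilon/(2M)$. Divide it into arcs of length less than $\epsilon/(8M)$, divide the time equally, and apply Theorem \ref{known}(i) to each arc. This gives $u(y,s)\le Cu(x,t)$ for any $t>s$, where $C$ depends in addition on $K$, on $R/\epsilon$, and on upper and lower bounds for $(t-s)/R^2$.

Now let $R_j=2^{-j}R$, and let $J$ be the first index with $R_J\le\epsilon$. Apply the preceding estimate successively along
\[
y,\ y_{R_J},\dots,y_{R_0},\ x_{R_0},\dots,x_{R_J},\ x .
\]
Each step other than the middle one joins two points with $\delta\ge R_j/(12M)$ at inner distance at most $2R_j$, and each $j\le J$ occurs twice. We give such a step the time $R_j^2/10$. It then costs a constant $C_0$ independent of $K$. More than $R^2/2$ is left for the middle step, which costs $C_K$. The total is $C_KC_0^{2J+2}$, and $2^J\le2R/\epsilon$.
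\end{proof}

The mean value inequality can be localized to inner balls.

\begin{lemma}\label{mean}
If $y\in\Omega$, $0<\rho\le D$ and $t>\rho^2$, then
\[
u(y,t)^2\le\frac{C}{\rho^2|B_d(y,\rho)|}\int_{t-\rho^2}^t\int_{B_\Omega(y,\rho)}u^2 .
\]
\end{lemma}

\begin{proof}
Let $O$ be the component of $\Omega\cap B_d(y,\rho)$ containing $y$. We claim that $O\subset B_\Omega(y,C_1\rho)$. Given $z\in O$, take points $y=z^0,\dots,z^l=z$ in $O$ with $d_\Omega(z^i,z^{i+1})\le\rho$. The points $z^i_\rho$ lie in $B_d(y,2\rho)$, and consecutive ones are at inner distance at most $3\rho$. Cover $B_d(y,2\rho)$ by a bounded number of balls of radius $\rho/(12M)$. Two of the points $z^i_\rho$ in the same ball are joined by a geodesic lying in $\Omega$. So the sequence can be shortened to one with a bounded number of terms, and the claim follows. Now use the claim, (E1) and Theorem \ref{known}(ii) with radius $\rho/C_1$.
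\end{proof}

\begin{lemma}\label{layer}
If $y\in\Omega$, $0<\rho\le D$ and $0<\eta\le1/2$, the set $E=\{z\in B_\Omega(y,\rho):\delta(z)<\eta\rho\}$ satisfies
$|E|\le C|B_d(y,\rho)|/\log(1/\eta)$.
\end{lemma}

\begin{proof}
Let $\sigma=2^{-j}\rho\ge\eta\rho$ with $j\ge0$, and let $Z$ be a maximal $4\sigma$-separated subset of $(E,d)$. The balls $B_d(z_\sigma,\sigma/(12M))$, $z\in Z$, are disjoint and lie in
\[
E_j=B_d(y,3\rho)\cap\{z\in\Omega:\sigma/(12M)\le\delta(z)\le3\sigma\}.
\]
By doubling, $|E|\le C|E_j|$. The sets $E_j$ have bounded overlap, and we sum over $j$.
\end{proof}

We can now prove the Carleson estimate. Since solutions need not be continuous at the boundary, we use Domar's argument \cite{Do}, as was done for harmonic functions in \cite{AHL}.

\begin{theorem}\label{carl}
If $x\in\Omega$, $K\ge1$, $0<R\le D$ and $\tau\ge2R^2$, then
\[
\sup_{B_\Omega(x,KR)}u(\cdot,\tau)\le C_K\,u(x_R,\tau+R^2).
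\]
\end{theorem}

\begin{proof}
On $\Psi=B_\Omega(x,(K+1)R)\times(\tau-R^2,\tau]$ set
\[
\sigma(y,t)=\min\big\{(K+1)R-d_\Omega(x,y),\ (t-\tau+R^2)^{1/2}\big\},\qquad H=\sup_\Psi\sigma^\gamma u .
\]
By (E2), $H<\infty$. Fix $(y,t)\in\Psi$, let $\rho=\sigma(y,t)/2$, and let $\eta\le1/(6M)$. On $B_\Omega(y,\rho)\times(t-\rho^2,t]$ we have $\sigma\ge\rho$, hence $u\le H\rho^{-\gamma}$. On the part of this set where $\delta\ge\eta\rho$, Lemma \ref{chain} gives $u\le C_K(R/\eta\rho)^\gamma u(x_R,\tau+R^2)$. By Lemmas \ref{mean} and \ref{layer},
\[
\sigma(y,t)^\gamma u(y,t)\le C\big(\log(1/\eta)\big)^{-1/2}H+C_K\eta^{-\gamma}R^\gamma u(x_R,\tau+R^2).
\]
Choose $\eta$ so that the coefficient of $H$ is at most $1/2$. Then $H\le C_KR^\gamma u(x_R,\tau+R^2)$. Finally, $\sigma=R$ on $B_\Omega(x,KR)\times\{\tau\}$.
\end{proof}

\section{Backward Harnack Inequality}\label{s4}

The next theorem is the first half of the characterization.

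\begin{theorem}\label{suff}
Let $\Omega$ be a bounded inner uniform domain and $t_0>0$. There are $\gamma=\gamma(X,\lambda,\kappa,M)$ and $N=N(X,\lambda,\kappa,M,D^2/t_0)$ such that every non-negative solution of $L_{A,V}u=0$ vanishing on $S$ satisfies
\begin{equation}\label{strong}
u(y,t)\le N\Big(1+\frac{d_\Omega(x,y)+\sqrt{t-s}}{\delta(x)}\Big)^{\gamma}u(x,s)
\end{equation}
for all $x,y\in\Omega$ and $t\ge s\ge t_0$. In particular \eqref{BH} holds.
\end{theorem}

If $x=y$ is a corkscrew point at scale $r$ and $t-s=4r^2$, then \eqref{strong} is the inequality of \cite{Mu}.

\begin{proof}
Fix $x$ and $s\ge t_0$. Put $R_0=\min\{D,\sqrt{t_0}/3\}$ and $r=\min\{\delta(x),R_0\}$. For $r\le R\le R_0$ and $K\ge1$, Theorem \ref{carl} and Lemma \ref{chain} give
\begin{equation}\label{a1}
\sup_{B_\Omega(x,KR)}u(\cdot,s-4R^2)\le C_K\,u(x_R,s-3R^2)\le C_K(R/r)^\gamma u(x,s).
\end{equation}
Taking $R=R_0$ and $K=2D/R_0$, and using (E2), we get
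\begin{equation}\label{a2}
u\le N_0(R_0/r)^\gamma u(x,s)\qquad\text{in }\Omega\times[s-4R_0^2,\infty).
\end{equation}
Let $\Psi_R=B_\Omega(x,R)\times[s-R^2,s+R^2]$ and
\[
F=N_0r^{-\gamma}u(x,s)+\sup_{r\le R\le R_0}R^{-\gamma}\sup_{\Psi_R}u<\infty .
\]

Fix $R\in[r,R_0]$. If $\rho=d_\Omega(x,y)\ge KR$, then $u(y,s-4R^2)\le(2\rho)^\gamma F$. This follows from the definition of $F$ when $2\rho\le R_0$, and from \eqref{a2} otherwise. Let $\psi=\exp(-d_\Omega(x,\cdot)/R)$. We use \eqref{a1} on $B_\Omega(x,KR)$. Outside that ball we use the last bound and doubling on dyadic annuli. This gives
\[
\int_\Omega u(\cdot,s-4R^2)^2\psi^2\le|B_d(x,R)|\,R^{2\gamma}\big(C_Kr^{-2\gamma}u(x,s)^2+Ce^{-K}F^2\big).
\]
By (E3) the same holds, with larger constants, at all times in $[s-4R^2,s+R^2]$. Since $\psi\ge e^{-2}$ on $B_\Omega(x,2R)$, Lemma \ref{mean} yields
\[
R^{-\gamma}\sup_{\Psi_R}u\le C_Kr^{-\gamma}u(x,s)+Ce^{-K/2}F .
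\]
Choose $K$ with $Ce^{-K/2}\le1/2$ and take the supremum over $R$. Then $F\le Nr^{-\gamma}u(x,s)$.

Given $y$ and $t\ge s$, let $R=r+d_\Omega(x,y)+\sqrt{t-s}$. If $R\le R_0$ use the bound for $F$, and otherwise use \eqref{a2}. In both cases $u(y,t)\le N(R/r)^\gamma u(x,s)$. Since $\delta(x)\le D$, we have $r\ge\delta(x)R_0/D$, and \eqref{strong} follows.
\end{proof}

\section{Necessity of Inner Uniformity}\label{s5}

From here on $\Omega$ is an arbitrary bounded domain. The second half of the characterization produces a single operator and a single solution for which \eqref{BH} fails.

\begin{theorem}\label{nec}
Suppose that $\Omega$ is not inner uniform, and let $\varepsilon>0$. There are measurable functions $a(x,t)$ and $V(x,t)$ with
\[
1\le a\le1+\varepsilon,\qquad0\le V\le\varepsilon\delta^{-2},
\]
and a positive solution of $L_{aI,V}u=0$ vanishing on $S$, such that \eqref{BH} is false for every $N$ and every $t_0$.
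\end{theorem}

With Section \ref{s6} in view we prove a slightly more general statement. Let $w$ be a $1$-Lipschitz function on $(\mathbb R^n,d)$ that is positive in $\Omega$ and zero elsewhere. Let $d\nu$ be either $dx$ or $w\,dx$. Let $\mathcal V$ be the completion of $C_0^\infty(\Omega)$ with respect to $\int(|Xf|^2+w^{-2}f^2)\,d\nu$.

Put $\mu=\varepsilon/(5+5\varepsilon)$. A pair of measurable functions $(a,q)$ on $\Omega\times(0,\infty)$ is \emph{admissible} if $1\le a\le1+\varepsilon$ and $\mu\le q\le5\mu$. It is \emph{strict} if moreover $q\ge2\mu$. The equation of the pair is
\begin{equation}\label{eq}
\int u_t\varphi\,d\nu+\int a\big(\langle Xu,X\varphi\rangle+qw^{-2}u\varphi\big)\,d\nu=0 .
\end{equation}
By Lions' theorem, each datum $f\in L^2(\nu)$ gives a unique solution in $C([0,\infty);L^2(\nu))\cap L^2_{loc}([0,\infty);\mathcal V)$. If $f\ge0$ and $f\ne0$, the solution is positive for $t>0$, and it increases when $q$ decreases.

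\begin{proposition}\label{main}
At least one of the following holds.

(i) For some $M$, any two points of $\Omega$ are joined by a curve satisfying \eqref{IU} with $w$ in place of $\delta$.

(ii) There are an admissible pair and a positive solution $u$ such that, for every $t_0>0$,
\[
\sup\big\{u(x,t)/u(x,s):\ x\in\Omega,\ t_0\le s\le t\le s+w(x)^2\big\}=\infty .
\]
\end{proposition}

Theorem \ref{nec} is the case $w=\delta$, $d\nu=dx$, $V=aq\delta^{-2}$. The proof of the proposition occupies the rest of this section.

Call a datum $f\ge0$ \emph{$N$-good} if, for every admissible pair, the solution satisfies
\begin{equation}\label{good}
u(x,t)\le Nu(x,s),\qquad x\in\Omega,\quad0<s\le t\le s+w(x)^2 .
\end{equation}
Suppose that no non-zero datum is $N$-good for any $N$. Start from $f=1$. At stage $N=1,2,\dots$, take the current state as datum, and continue with a pair that violates \eqref{good} until one unit of time after the violation. This gives (ii).

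We may therefore fix $N\ge1$ for which a non-zero good datum exists, and prove (i). The good data form a cone that is invariant under all admissible evolutions. It is closed in $L^2(\nu)$, by Theorem \ref{known}(ii). A \emph{good solution} is a solution, for an admissible pair, with non-zero good datum. It remains good if the pair is changed admissibly after some time. We call it strict if its pair is strict. Constants may now depend on $X,\Omega,w,\varepsilon,N$, but not on the pair or the solution.

Let $k$ be the distance on $\Omega$ with length element $ds/w$. The function $\log w$ is $1$-Lipschitz for $k$. Hence $k$-balls are relatively compact in $\Omega$, $k$-geodesics exist, and a curve of $k$-length $\ell$ starting at $x$ has length at most $\ell e^\ell w(x)$. Write
\[
U_R(x)=\{y:k(x,y)<R\},\qquad B_x=B_d(x,w(x)/4)\Subset U_1(x),\qquad t_*=4\max w^2 .
\]
Every good solution satisfies
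\begin{equation}\label{two}
C^{-1}u(y,t)\le u\le Cu(y,t)\quad\text{on }B_y\times[t-w(y)^2,t+w(y)^2],\qquad y\in\Omega,\ t\ge t_* .
\end{equation}
To see this, compare with $u(y,t\pm2w(y)^2)$ by Theorem \ref{known}(i), and apply \eqref{good} twice.

The first two lemmas measure the effect of raising the potential. Subsolutions in them are continuous and have locally finite energy up to the initial time.

\begin{lemma}\label{step}
Let $(a,q)$ and $(a,q+\mu)$ be admissible, $\rho=w(y)/4$ and $0<\tau-\sigma\le\rho^2$. In $B_y\times[\sigma,\tau]$, let $v$ be a solution for $(a,q)$ with $v\ge c_0v(y,\tau)>0$. Let $z$ be a subsolution there for $(a,q+\mu)$ with $z\le Hv$, where $H\ge0$. Suppose that $\tau-\sigma=\rho^2$ or that $z(\cdot,\sigma)\le0$. Then
\[
z(y,\tau)\le(1-c_1)Hv(y,\tau),\qquad c_1=c_1(c_0)\in(0,1).
\]
\end{lemma}

\begin{proof}
For $\sigma\le s<\tau$, let $\zeta_s$ solve the equation of $(a,q+\mu)$ in $B_y\times(s,\tau]$, with initial value $1$ and zero lateral values. Extended by $1$ to earlier times, it solves an equation whose potential vanishes before time $s$. So Theorem \ref{known}(i) gives $\zeta_s(y,\tau)\ge c$.

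The function $h=Hv-z\ge0$ is a supersolution for $(a,q+\mu)$ with source term at least $H\mu w^{-2}v\ge cH\rho^{-2}v(y,\tau)$. If $\tau-\sigma=\rho^2$, comparison and Duhamel's formula give
\[
h(y,\tau)\ge cH\rho^{-2}v(y,\tau)\int_\sigma^\tau\zeta_s(y,\tau)\,ds\ge c_1Hv(y,\tau).
\]
If $z(\cdot,\sigma)\le0$, then $h\ge c_0Hv(y,\tau)\zeta_\sigma$, with the same conclusion.
\end{proof}

\begin{lemma}\label{decay}
There is $\beta>0$ with the following property. Let $v$ be a good solution for $(a,q)$, with $q\le4\mu$ after a time $s\ge t_*$. Let $R\ge1$, and let $z$ be a subsolution for $(a,q+\mu)$ in $U_R(x)\times[s,\infty)$ with $z\le v$ and $z(\cdot,s)\le0$. Then
\[
z\le Ce^{-\beta R}v\qquad\text{on }B_x\times[s,\infty).
\]
\end{lemma}

\begin{proof}
For integers $1\le j\le R$, let $H_j\le1$ be the supremum of $z_+/v$ over $U_j(x)\times[s,\infty)$. Let $j+1\le R$, $y\in U_j(x)$ and $\tau>s$. By \eqref{two}, Lemma \ref{step} applies with $\sigma=\max\{s,\tau-\rho^2\}$ and $H=H_{j+1}$. Thus $H_j\le(1-c_1)H_{j+1}$, and we iterate.
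\end{proof}

For a positive integer $T$, set
\[
G(T)=\sup\log\frac{u(x,s+Tw(x)^2)}{u(x,s)},
\]
the supremum being over strict good solutions $u$, points $x\in\Omega$ and times $s\ge t_*$. The function $G$ is subadditive and $G(T)\le T\log N$. Therefore $\theta=\lim G(T)/T=\inf G(T)/T$ exists in $[-\infty,\infty)$. The following self-improvement is the heart of the proof.

\begin{lemma}\label{rate}
$\theta\le0$.
\end{lemma}

\begin{proof}
Suppose $\theta>0$. Fix $T$ so large that $T'=\lfloor(1+\varepsilon)T\rfloor>T$ and
\begin{equation}\label{Theta}
\Theta:=e^{G(T)}+1<e^{\theta T'} .
\end{equation}
Fix $R\ge1$ with $Ce^{-\beta R}N^{T'}\le1$, where $C$ is the constant of Lemma \ref{decay}. Let $x\in\Omega$, $r=w(x)$, $U=U_R(x)$ and $s\ge t_*$.

\emph{Step 1.} Let $u'$ be a strict good solution whose pair $(a',q)$ has $a'=1$ on $U\times(s,\infty)$. We claim that
\begin{equation}\label{slow}
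u'(x,s+T'r^2)\le\Theta\,u'(x,s).
\end{equation}
Let $u^U$ solve the same equation in $U\times(s,\infty)$, with initial value $u'(\cdot,s)$ and zero lateral values. Let $v$ be the continuation of $u'$ after time $s$ with the pair $(a',q-\mu)$. The function $z=u'-u^U$ satisfies $z\le u'\le v$. It vanishes continuously at time $s$, because its extension by zero to earlier times is a solution. Lemma \ref{decay} and \eqref{good} give
\[
z(x,s+T'r^2)\le Ce^{-\beta R}N^{T'}u'(x,s)\le u'(x,s).
\]
Next let $b=T'/T\le1+\varepsilon$. Let $u''$ be the continuation of $u'$ after time $s$ with the strict pair
\[
a''=b,\qquad q''(y,t)=q\big(y,s+b(t-s)\big).
\]
The function $u^U(y,s+b(t-s))$ solves the equation of this pair in $U$. It has zero lateral values and the same initial value as $u''$. By comparison,
\[
u^U(x,s+T'r^2)\le u''(x,s+Tr^2)\le e^{G(T)}u'(x,s).
\]
Adding the two estimates proves \eqref{slow}.

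\emph{Step 2.} Let $u$ be any strict good solution, with pair $(a,q)$. Let $u'$ be its continuation after time $s$ with $a$ replaced by $1$ on $U$. Put $\tau=s+jT'r^2$ with $j\ge1$. In this step constants may depend on $R$ and $T'$, but not on $j,x,s,u$. Iterating \eqref{slow}, and using \eqref{good} and \eqref{two}, we get
\[
u'\le C\Theta^ju(x,s)\qquad\text{on }U_{R+1}(x)\times[s,\tau].
\]
On $U_{R+1}(x)$ the function $w$ is comparable to $r$, and $\nu(U_{R+1}(x))\le C\nu(B_x)$. Caccioppoli's inequality, with cut-off $\min\{1,(R+1-k(x,\cdot))_+\}$, gives
\[
I:=\int_s^\tau\!\!\int_U\big(|Xu'|^2+w^{-2}u'^2\big)\,d\nu\,dt\le Cj\,\Theta^{2j}u(x,s)^2\nu(B_x).
\]
The difference $g=u-u'$ vanishes at time $s$. Subtract the two equations and test with $g$:
\[
\frac12\frac{d}{dt}\int g^2d\nu+\int a\big(|Xg|^2+qw^{-2}g^2\big)d\nu=-\int_U(a-1)\big(\langle Xu',Xg\rangle+qw^{-2}u'g\big)d\nu .
\]
By Young's inequality, $\int g(\cdot,\tau)^2d\nu\le CI$. Applying \eqref{two} to $u=u'+g$, we obtain
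\[
u(x,\tau)^2\le\frac{C}{\nu(B_x)}\int_{B_x}u(\cdot,\tau)^2d\nu\le Cj\,\Theta^{2j}u(x,s)^2 .
\]
Hence $G(jT')\le j\log\Theta+\frac12\log(Cj)$. Letting $j\to\infty$ gives $\theta T'\le\log\Theta$, contrary to \eqref{Theta}.
\end{proof}

We apply this to stationary solutions. Put $\alpha=\frac13\min\{\beta,\mu/4\}$. For a function $q=q(x)$, let $\mathcal H_q$ be the operator associated with the form
\[
\mathcal E_q(f)=\int\big(|Xf|^2+qw^{-2}f^2\big)\,d\nu,\qquad f\in\mathcal V .
\]
The embedding $\mathcal V\subset L^2(\nu)$ is compact, by the local Rellich theorem and because $w$ vanishes on $\partial\Omega$. Fix $f_*\in C_0^\infty(\Omega)$ with $\int f_*^2d\nu=1$, and let $\omega_*=\mathcal E_{4\mu}(f_*)$. Fix $r_0>0$ such that $w\ge r_0$ on the support of $f_*$ and $\omega_*r_0^2\le\alpha$.

For measurable $q:\Omega\to[3\mu,4\mu]$, let $\phi_q\ge0$ minimize $\mathcal E_q$ subject to $\int_{\{w\ge r_0\}}f^2d\nu=1$. The minimum $\omega$ is at most $\omega_*$, and $\mathcal H_q\phi_q=\omega1_{\{w\ge r_0\}}\phi_q$. Thus
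\begin{equation}\label{stat}
\mathcal H_q\phi_q=0\ \text{ in }\{w<r_0\},\qquad\mathcal H_{\hat q}\phi_q=\omega\phi_q\ \text{ in }\Omega,
\end{equation}
where $\hat q=q+\omega w^21_{\{w<r_0\}}$ takes values in $[3\mu,5\mu]$. Theorem \ref{known}(i), applied to $e^{-\omega t}\phi_q$, shows that $\phi_q>0$ and that, uniformly in $q$,
\begin{equation}\label{harn}
\phi_q(x)\le C(\ell)\phi_q(y)\ \text{ if }k(x,y)\le\ell,\qquad C^{-1}\le\phi_q\le C\ \text{ on }\{w\ge r_0/2\}.
\end{equation}
Being a positive eigenfunction, $\phi_q$ spans the lowest eigenspace of $\mathcal H_{\hat q}$. If $f\ne0$ is good, then $e^{\omega t}e^{-t\mathcal H_{\hat q}}f$ converges in $L^2(\nu)$ to a positive multiple of $\phi_q$. Hence $\phi_q$ is good.

The next lemma says that $\phi_q$ is essentially determined near $x$ by its values at nearby points where $w$ is twice as large.

\begin{lemma}\label{ascent}
Let $r=w(x)\le r_0/2$ and $R\ge1$. Let $z$ be continuous and of locally finite energy in $U_R(x)$. Suppose that $z\le\phi_q$ and $\mathcal H_qz\le0$ in $U_R(x)\cap\{w<2r\}$, and that $z\le0$ on $U_R(x)\cap\{w=2r\}$. Then
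\[
z\le\epsilon_R\,\phi_q\quad\text{on }B_x,\qquad\text{where }\epsilon_R=Ce^{-\alpha R}.
\]
\end{lemma}

\begin{proof}
Let $s=t_*$. The function $u=e^{-\omega(t-s)}\phi_q$ is a good solution for $(1,\hat q)$. Its continuation $v$ after time $s$ with the pair $(1,\hat q-\mu)$ is strict, and $v\ge u$. In $U_R(x)\times[s,\infty)$ define
\[
Z=\Big(e^{-\omega(t-s)}z-e^{-\mu(t-s)/(4r^2)}v\Big)_+1_{\{w<2r\}} .
\]
Where $w<2r$, the first term in the bracket is a subsolution for $(1,\hat q)$, since $\hat qw^{-2}=qw^{-2}+\omega$ there. The second is a supersolution, since $\mu w^{-2}\ge\mu/(4r^2)$. The bracket is negative on $\{w=2r\}$, so $Z$ vanishes near that set. Hence $Z$ is a subsolution for $(1,\hat q)$ in all of $U_R(x)$. Also $Z\le u\le v$ and $Z(\cdot,s)=0$.

Apply Lemma \ref{decay} at time $t=s+Tr^2$, with $T=\lfloor R\rfloor$. On $B_x$ we get
\[
z\le e^{\omega Tr^2}\big(e^{-\mu T/4}+Ce^{-\beta R}\big)v(\cdot,t)\le Ce^{-2\alpha T}v(\cdot,t).
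\]
By \eqref{two} and \eqref{harn}, $v(\cdot,t)\le Ce^{G(T)}\phi_q$ on $B_x$. By Lemma \ref{rate}, $G(T)\le\alpha T+C$.
\end{proof}

We now extract two geometric properties. The first is a John condition, and the second excludes necks.

\begin{lemma}\label{geom}
There are constants $R_0$ and $K\ge e$ such that:

(G1) If $w(x)\le r_0/2$, there is $x^+$ with $w(x^+)=2w(x)$ and $k(x,x^+)\le R_0$.

(G2) For each $\ell$ there is $\Lambda(\ell)$ such that any $x,y$ with $k(x,y)\le\ell$ are joined by a curve of $k$-length at most $\Lambda(\ell)$ on which $w\ge K^{-1}\min\{w(x),w(y)\}$.
\end{lemma}

The point of (G2) is that $K$ does not depend on $\ell$.

\begin{proof}
By \eqref{harn}, $\phi_q\ge c_0\phi_q(y)$ on $B_y$ for all $y$. Let $c_1$ be the corresponding constant of Lemma \ref{step}, and fix $R_0\ge1$ with $\epsilon_{R_0}\le c_1/2$. For $w(y)\le r_0/2$ and $R\ge R_0$, consider the compact set
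\[
\Sigma_R(y)=\{y':k(y,y')\le R,\ w(y')=2w(y)\}.
\]
It is not empty, since otherwise Lemma \ref{ascent} would apply to $z=\phi_q$. This proves (G1).

Let $E\subset\Omega$ be open. Put $q_0=3\mu$, $q_1=3\mu+\mu1_E$, $\phi_i=\phi_{q_i}$ and $f=\phi_1/\phi_0$. By \eqref{harn}, $C_2^{-1}\le f\le C_2$ on $\{w\ge r_0/2\}$, with $C_2$ independent of $E$. Testing the equations with $(\phi_1-C_2\phi_0)_+\in\mathcal V$ shows that $f\le C_2$ in $\Omega$. We need two estimates, valid for $w(y)\le r_0/2$ and $R\ge R_0$:
\begin{align}
f(y)&\ge(1-\epsilon_R)\min_{\Sigma_R(y)}f&&\text{if }U_R(y)\cap E=\emptyset,\label{lo}\\
f(y)&\le(1-c_1/2)\max_{\Sigma_{R_0}(y)}f&&\text{if }B_y\subset E.\label{up}
\end{align}
For \eqref{lo}, let $H$ be the minimum and apply Lemma \ref{ascent} with $q_0$ to $z=\phi_0-\phi_1/H$. For \eqref{up}, let $H$ be the maximum and apply Lemma \ref{ascent} with $q_1$ to $z=\phi_1-H\phi_0$. This gives $f\le H/(1-c_1/2)$ on $B_y$. By \eqref{stat}, Lemma \ref{step} then applies in $B_y$ to the stationary functions $v=\phi_0$ and $z=\phi_1$. It gives $f(y)\le(1-c_1)H/(1-c_1/2)\le(1-c_1/2)H$.

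Let $k(x,y)\le\ell$, and let $J=J(\ell)$ be a large integer, fixed below. Let $\Delta<\infty$ be the $k$-diameter of $\{w\ge r_0/2\}$, and put $K=e^{R_0+\Delta}$.

Suppose first that $2^Jw(x)>r_0$. Iterating (G1) from $x$ and from $y$, we reach $\{w\ge r_0/2\}$ in a number of steps bounded in terms of $\ell$. Join consecutive points, and the two final points, by $k$-geodesics. The resulting curve is as required.

Suppose now that $2^Jw(x)\le r_0$. Consider all sequences $x_0=x$, $x_{j+1}\in\Sigma_{R_0}(x_j)$, $0\le j<J$. Let $E$ be the union of the balls $B_{x_j}$, $j<J$, over all these sequences. Then $w\le2^Jw(x)$ on $E$. Each point of $E$ is joined to $x$ by a curve of $k$-length at most $JR_0$ on which $w\ge e^{-R_0}w(x)$. Choosing $x_{j+1}$ to maximize $f$ at every step, we get from \eqref{up}
\begin{equation}\label{small}
f(x)\le C_2(1-c_1/2)^J .
\end{equation}

Let $R_j=R_0+j/2$ and $y_0=y$. As long as $w(y_j)\le r_0/2$, let $y_{j+1}$ minimize $f$ on $\Sigma_{R_j}(y_j)$. If none of the balls $U_{R_j}(y_j)$ used here meets $E$, then \eqref{lo} gives
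\[
f(y)\ge C_2^{-1}\prod_{j\ge0}(1-\epsilon_{R_j})>0 .
\]
By \eqref{harn}, $f(x)\ge c(\ell)>0$, with $c(\ell)$ independent of $J$ and $E$. We fix $J$ so that this contradicts \eqref{small}.

So some $U_{R_j}(y_j)$ meets $E$. For every $i$ we have $w\ge e^{-R_0}(2/\sqrt e)^iw(y)$ on $U_{R_i}(y_i)$. On $E$ we have $w\le2^Je^\ell w(y)$. Since $2>\sqrt e$, the index $j$ is bounded in terms of $\ell$. Follow $k$-geodesics through $y_0,\dots,y_j$ to a point of $E\cap U_{R_j}(y_j)$, and go from there to $x$. This curve proves (G2).
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{main}]
We derive (i) from (G1) and (G2). For $0<\sigma\le r_0/2$, let $x^\sigma$ be the first of the points $x,x^+,x^{++},\dots$ at which $w\ge\sigma$. Join consecutive points by $k$-geodesics. Their lengths are dominated by a geometric series. So we get a curve $\Gamma_x$ from $x$ to $x^\sigma$, of length at most $C\sigma$, with $w(\Gamma_x(s))\ge s/C$. Taking $\sigma=r_0/2$ shows that $D<\infty$.

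Next we push curves away from the boundary. Let $\Gamma$ be a rectifiable curve whose endpoints satisfy $w\ge\sigma$. Suppose that $w\ge r>0$ on $\Gamma$, and that $2Kr\le\sigma$. Divide $\Gamma$ at points $z_i$ into arcs of $k$-length at most $1$, and let $z_i'=z_i^{2Kr}$.

If $z_i'=z_i$ and $z_{i+1}'=z_{i+1}$, keep the arc; on it $w\ge2Kr/e\ge2r$. Otherwise $w(z_i)\le2eKr$, and
\[
k(z_i',z_{i+1}')\le1+2R_0\big(1+\log_2(2K)\big).
\]
In that case replace the arc by the curve from $z_i'$ to $z_{i+1}'$ given by (G2). It satisfies $w\ge2r$ and stays within distance $Cr$ of $z_i$.

The new curve has the same endpoints, satisfies $w\ge2r$, and lies in the $Cr$-neighbourhood of $\Gamma$. Repeat with $2r,4r,\dots$ as long as possible. We end with a curve in the $C\sigma$-neighbourhood of $\Gamma$ on which $w\ge\sigma/(2K)$.

Given $x\ne y$, let $\sigma=\min\{d_\Omega(x,y),r_0/2\}$. Since $D<\infty$, we have $d_\Omega(x^\sigma,y^\sigma)\le C\sigma$. By the above, $x^\sigma$ and $y^\sigma$ are joined by a curve in $B_d(x,C\sigma)\cap\{w\ge\sigma/(2K)\}$. Cover this curve by a bounded number of balls of radius $\sigma/(8K)$ centred on it, and join the centres of intersecting balls by $d$-geodesics. We obtain a curve from $x^\sigma$ to $y^\sigma$, of length at most $C\sigma$, on which $w\ge\sigma/(4K)$. Together with $\Gamma_x$ and $\Gamma_y$, it gives (i).
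\end{proof}

\section{Equations Without Potential}\label{s6}

When $V=0$, some condition on the complement is needed for Theorem \ref{nec} to hold. Indeed, in a Euclidean ball of dimension at least two, removing a suitable closed discrete set destroys inner uniformity. It does not change the solutions vanishing on $S$, and it only decreases $\delta$. So \eqref{BH} survives.

Between two Lipschitz graphs, diffusion in the vertical direction takes over the role of the potential. Let $f_1,f_2$ be $d$-Lipschitz on $\overline\Omega$, with $f_1<f_2$ in $\Omega$ and $f_1=f_2$ on $\partial\Omega$. The bounded base $\Omega$ is arbitrary. In $\mathbb R^{n+1}$, with the fields $X_1,\dots,X_m,\partial_y$, consider
\[
\widetilde\Omega=\{(x,y):x\in\Omega,\ f_1(x)<y<f_2(x)\}.
\]

\begin{theorem}\label{lens}
If $\widetilde\Omega$ is not inner uniform, there are a symmetric, bounded, uniformly elliptic matrix $A(x,y,t)$ and a positive solution of $L_{A,0}\tilde u=0$ in $\widetilde\Omega\times(0,\infty)$, vanishing on the lateral boundary, such that \eqref{BH} is false for every $N$ and $t_0$.
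\end{theorem}

\begin{proof}
Let $L_0\ge1$ be a Lipschitz constant for $f_1$ and $f_2$. Put $h=f_2-f_1$, $w=h/(2L_0)$ and $d\nu=w\,dx$. Use the coordinates $(x,\eta)$, where $\eta=(y-f_1)/h\in(0,1)$. The distance $\tilde\delta$ to $\partial\widetilde\Omega$ satisfies
\begin{equation}\label{dt}
\tilde\delta\ge c\,w(x)\min\{\eta,1-\eta\}.
\end{equation}
A curve in these coordinates has speed at most $C(|\dot x|+w|\dot\eta|)$, where $|\dot x|$ is the $d$-speed.

We first check that alternative (i) of Proposition \ref{main} would make $\widetilde\Omega$ inner uniform. Let $(x_0,\eta_0)$ and $(x_1,\eta_1)$ be at inner distance $\rho$. Then $d_\Omega(x_0,x_1)\le\rho$ and $w(x_0)|\eta_0-\eta_1|\le C\rho$. Let $\tau=\min\{1/2,\rho/w(x_0)\}$. Move each point vertically to the nearest point with $\eta\in[\tau,1-\tau]$. These two segments have length at most $C\rho$, and on them $\tilde\delta$ is at least a constant times the length travelled.

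If $\tau<1/2$, join the new points by letting $x$ run along a $d$-geodesic and $\eta$ vary linearly. This curve has length at most $C\rho$, and $\tilde\delta\ge c\rho$ on it. If $\tau=1/2$, follow the curve $\Gamma$ of (i) at height $\eta=1/2$. Since $w$ is $1$-Lipschitz,
\[
w(\Gamma(s))\ge c\min\{w(x_0)+s,\ w(x_1)+\ell-s\}.
\]
In both cases \eqref{dt} gives \eqref{IU} in $\widetilde\Omega$.

Hence alternative (ii) holds, say with $\varepsilon=1$. Let $(a,q)$ and $u$ be as there. Put $b=Xf_1+\eta Xh$, which is bounded, and define a symmetric matrix by
\[
\langle A(\xi,\zeta),(\xi,\zeta)\rangle=a\big(|\xi+\zeta b|^2+(2L_0/\pi)^2q\,\zeta^2\big),\qquad(\xi,\zeta)\in\mathbb R^m\times\mathbb R .
\]
It is bounded and uniformly elliptic. For a function $W(x,\eta)$, the measure and the energy become
\[
2L_0\,d\nu\,d\eta\qquad\text{and}\qquad2L_0\iint a\big(|XW|^2+\pi^{-2}qw^{-2}W_\eta^2\big)\,d\nu\,d\eta .
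\]
Therefore $\tilde u=u(x,t)\sin\pi\eta$ solves $L_{A,0}\tilde u=0$: testing with $W$ gives \eqref{eq} with $\varphi=\int_0^1W\sin\pi\eta\,d\eta$. The map $f\mapsto f\sin\pi\eta$ is bounded from $\mathcal V$ to $S^1_0(\widetilde\Omega)$, so $\tilde u$ vanishes on the lateral boundary. At $\eta=1/2$ we have $\tilde u=u$ and $\tilde\delta\ge cw$. If \eqref{BH} held for $\tilde u$, a bounded number of iterations would contradict (ii).
\end{proof}

Two Euclidean examples are worth noting. The first is the planar cusp $\{0<x<1,\ 0<y<x^2(1-x)\}$. For the second, let $\Omega$ be the unit disc with the radius $[0,1)\times\{0\}$ removed, except for the gaps $(2^{-j},2^{-j}+4^{-j})\times\{0\}$, $j\ge2$. Then $\{(x,y):x\in\Omega,\ |y|<\delta(x)\}\subset\mathbb R^3$ is a John domain that is not inner uniform.

We finish by showing that the picture changes for time-independent coefficients. Let $X=\{\partial_1,\partial_2\}$ in $\mathbb R^2$, and assume Hardy's inequality
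\begin{equation}\label{hardy}
\int_\Omega\delta^{-2}f^2\le C_H\int_\Omega|\nabla f|^2,\qquad f\in C_0^\infty(\Omega).
\end{equation}
It holds if $\Omega$ is simply connected, and also under the exterior corkscrew condition alone \cite{An}. Such domains need not be intrinsically ultracontractive \cite{DS}. The role of the area below parallels the lifetime bound of Cranston and McConnell \cite{CM}; see also \cite{BD}.

\begin{theorem}\label{plane}
Let $\Omega\subset\mathbb R^2$ be a bounded domain satisfying \eqref{hardy}, and let $A=A(x)$ be symmetric and satisfy \eqref{ell}. For each $t_0>0$ there is $N=N(\lambda,\Omega,t_0)$ such that every non-negative solution of $L_{A,0}u=0$ vanishing on $S$ satisfies
\[
u(x,t)\le Nu(x,s)\qquad\text{for all }x\in\Omega,\ t\ge s\ge t_0 .
\]
If $t_0\ge C(\lambda,C_H)|\Omega|$, then $N$ depends only on $\lambda$.
\end{theorem}

\begin{proof}
Let $P_t$ be the Dirichlet semigroup and $p_t(x,y)$ its kernel, with $p_t=0$ for $t\le0$. Since $u(\cdot,t)=P_{t-t_0/2}u(\cdot,t_0/2)$, it suffices to prove the estimate for $f(t)=p_t(y,x)$, uniformly in $x$ and $y$.

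Let $Q$ be a closed Whitney square of side $\rho=\rho_Q$, and put $b(s)=\rho^{-2}\langle1_Q,P_s1_Q\rangle$. By the spectral theorem, $b$ is non-increasing and $b\le1$. By \eqref{hardy} and the Cauchy--Schwarz inequality,
\[
\int_0^\infty b(s)\,ds=\rho^{-2}\sup_{g\in C_0^\infty(\Omega)}\frac{(\int_Qg)^2}{\int\langle A\nabla g,\nabla g\rangle}\le C\rho^2 .
\]
Let $0<\eta\le1$, $s\ge\eta\rho^2$ and $z,z'\in Q$. Harnack's inequality in each variable bounds $\rho^2p_s(z',z)$ above by $C_\eta b(s+\eta\rho^2/2)$ and below by $C_\eta^{-1}b(s-\eta\rho^2/2)$. Hence
\begin{equation}\label{pb}
C_\eta^{-1}b(s)\le\rho^2p_s(z',z)\le C_\eta b(s),\qquad C_\eta=C(\lambda,\eta).
\end{equation}
The lower bound for $\zeta_s$ in the proof of Lemma \ref{step} gives $b(\rho^2)\ge c$. Therefore
\begin{equation}\label{pc}
p_s(z',z)\le C\,b(s)\,p_{\rho^2}(z',z),\qquad s\ge\rho^2 .
\end{equation}

Define
\[
K_Q(t,y)=\int_0^t\!\!\int_Qp_s(y,z)\,p_{t-s}(z,x)\,dz\,ds .
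\]
The semigroup property gives $\sum_QK_Q(t,y)=tf(t)$. Let $h>0$ and $z'\in Q$. In $K_Q(\tau,z')$ we distinguish three ranges of $s$, which cover $(0,\tau)$.
\begin{itemize}
\item For $s>\eta\rho^2+h$, use $p_s(z',z)\le C_\eta^2p_{s-h}(z',z)$, which follows from \eqref{pb}.
\item For $s\le\min\{\rho^2,\eta\rho^2+h\}$, bound the inner integral by $p_\tau(z',x)$.
\item For $\rho^2<s\le\rho^2+h$, use \eqref{pc} and the semigroup property.
\end{itemize}
We obtain
\[
K_Q(\tau,z')\le C_\eta^2K_Q(\tau-h,z')+\big(\eta\rho^2+\min\{h,\rho^2\}\big)p_\tau(z',x)+C\int_0^hb(\rho^2+s)\,p_{\tau-s}(z',x)\,ds .
\]

Let $Y$ be the killed diffusion with kernel $p$, started at $y$, and let $\sigma$ be its entrance time in $Q$. By the strong Markov property, for every $t$,
\[
K_Q(t,y)=\mathbb E\big[K_Q(t-\sigma,Y_\sigma);\,\sigma<t\big],\qquad\mathbb E\big[p_{t-\sigma}(Y_\sigma,x);\,\sigma<t\big]\le f(t).
\]
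Take $(\tau,z')=(t-\sigma,Y_\sigma)$ above, take expectations, and sum over $Q$. Since $\int_0^hb(\rho^2+s)\,ds\le C\min\{h,\rho^2\}$, we get for $0<h<t$
\[
tf(t)\le C_\eta^2(t-h)f(t-h)+\Phi(\eta,h)\max_{[t-h,t]}f,\qquad\Phi(\eta,h)=\eta|\Omega|+C\sum_Q\min\{h,\rho_Q^2\}.
\]
Suppose $s\ge2\Phi(\eta,h_0)$. Take $h=t-s$ and the supremum over $t\in(s,s+h_0)$. As $f$ is bounded on $[s,\infty)$, the last term can be absorbed, and
\begin{equation}\label{last}
f(t)\le2C_\eta^2f(s),\qquad s\le t<s+h_0 .
\end{equation}
With $\eta=1$ and $h_0=\infty$, this proves the theorem for $s\ge C|\Omega|$. Since $\sum_Q\rho_Q^2=|\Omega|<\infty$, we have $\Phi(\eta,h_0)\to0$ as $\eta,h_0\to0$. So for any $t_0>0$, finitely many applications of \eqref{last} lead from $s\ge t_0$ to the range $s\ge C|\Omega|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai1} H. Aikawa, Potential-theoretic characterizations of nonsmooth domains, Bull. London Math. Soc. 36 (2004).
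\bibitem{Ai2} H. Aikawa, Intrinsic ultracontractivity via capacitary width, Rev. Mat. Iberoam. 31 (2015).
\bibitem{AHL} H. Aikawa, K. Hirata, T. Lundh, Martin boundary points of a John domain and unions of convex sets, J. Math. Soc. Japan 58 (2006).
\bibitem{An} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, J. London Math. Soc. 34 (1986).
\bibitem{BD} R. Ba\~nuelos, B. Davis, Heat kernel, eigenfunctions, and conditioned Brownian motion in planar domains, J. Funct. Anal. 84 (1989).
\bibitem{CC} P. Cannarsa, P. Cardaliaguet, H\"older estimates in space-time for viscosity solutions of Hamilton--Jacobi equations, Comm. Pure Appl. Math. 63 (2010).
\bibitem{CCR} L. Capogna, G. Citti, G. Rea, A subelliptic analogue of Aronson--Serrin's Harnack inequality, Math. Ann. 357 (2013).
\bibitem{CG} L. Capogna, N. Garofalo, Boundary behavior of nonnegative solutions of subelliptic equations in NTA domains for Carnot--Carath\'eodory metrics, J. Fourier Anal. Appl. 4 (1998).
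\bibitem{CM} M. Cranston, T. McConnell, The lifetime of conditioned Brownian motion, Z. Wahrsch. Verw. Gebiete 65 (1983).
\bibitem{DS} E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians, J. Funct. Anal. 59 (1984).
\bibitem{Do} Y. Domar, On the existence of a largest subharmonic minorant of a given function, Ark. Mat. 3 (1957).
\bibitem{FGS} E. Fabes, N. Garofalo, S. Salsa, A backward Harnack inequality and Fatou theorem for nonnegative solutions of parabolic equations, Illinois J. Math. 30 (1986).
\bibitem{FS} E. Fabes, M. Safonov, Behavior near the boundary of positive solutions of second order parabolic equations, J. Fourier Anal. Appl. 3 (1997).
\bibitem{FSY} E. Fabes, M. Safonov, Y. Yuan, Behavior near the boundary of positive solutions of second order parabolic equations II, Trans. Amer. Math. Soc. 351 (1999).
\bibitem{FGGMN} M. Frentz, N. Garofalo, E. G\"otmark, I. Munive, K. Nystr\"om, Non-divergence form parabolic equations associated with non-commuting vector fields: boundary behavior of nonnegative solutions, arXiv:1008.5082.
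\bibitem{FG} M. Frentz, E. G\"otmark, Boundary behavior of subelliptic parabolic equations on time-dependent domains, arXiv:1301.5176.
\bibitem{GN} N. Garofalo, D.-M. Nhieu, Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot--Carath\'eodory spaces, J. Anal. Math. 74 (1998).
\bibitem{GS} P. Gyrya, L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, Ast\'erisque 336 (2011).
\bibitem{Je} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, Duke Math. J. 53 (1986).
\bibitem{LS1} J. Lierl, L. Saloff-Coste, The Dirichlet heat kernel in inner uniform domains: local results, compact domains and non-symmetric forms, J. Funct. Anal. 266 (2014).
\bibitem{LS2} J. Lierl, L. Saloff-Coste, Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms, arXiv:1205.6493.
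\bibitem{Mu} I. H. Munive, Boundary behavior of non-negative solutions of the heat equation in sub-Riemannian spaces, arXiv:1005.4239.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: basic properties, Acta Math. 155 (1985).
\bibitem{PS} A. Petrosyan, W. Shi, Parabolic boundary Harnack principles in domains with thin Lipschitz complement, Anal. PDE 7 (2014).
\bibitem{St} K.-T. Sturm, Analysis on local Dirichlet spaces III: the parabolic Harnack inequality, J. Math. Pures Appl. 75 (1996).
\end{thebibliography}

\end{document}
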